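\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{criterion}{Criterion}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\q}{\mathbf q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\title{Moulton's theorem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geodesic central configurations of the curved $N$-body problem on the unit sphere. For any positive masses and any length $L\le\pi/3$, each ordering of the bodies gives exactly one class of central configurations of length $L$ with negative multiplier. The constant $\pi/3$ is optimal. If size is measured by the moment of inertia, Moulton's count $N!/2$ and the Morse index $N-2$ hold in the northern hemisphere for all values below the smallest mass, and this threshold for the count is sharp for every choice of masses. On the whole great circle, and again for all masses, only finitely many ordinary central configurations have a given multiplier or a given regular value of the moment of inertia.
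\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1910 Moulton proved that $N$ point masses, placed on a line in a prescribed order, form exactly one central configuration of each size, \cite{Moulton}. His theorem is one of the few counting results of celestial mechanics that hold for every $N$ and all masses. This paper determines how far it survives on the sphere.

\subsection{Motivation}

Diacu, Stoica, and Zhu defined central configurations in $\Sp^3$ and $\Hy^3$ by the equation
$$\nabla U(\q)=\lambda\nabla I(\q),$$
where $U$ is the cotangent force function and $I$ the moment of inertia, \cite{DSZ}. They showed that Moulton's count holds in $\Hy^3$ for every positive value of $I$. In $\Sp^3$ they solved the case $N=2$ and found that, depending on the masses and on $I$, there may be no solution, two solutions, or a continuum. Two questions arise for general $N$. Up to what size does Moulton's count persist on the sphere? Beyond that size, does the number of solutions at least remain finite?

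\subsection{Importance}

Each central configuration generates a family of relative equilibria. The collinear ones, together with their Morse index, also underlie Palmore's lower bound for the number of all central configurations, \cite{Palmore}. Our second question is the geodesic case of the curved Wintner--Smale problem posed in \cite{DSZ}. Its Euclidean model, \cite{Smale}, was solved for four bodies in \cite{HM} and for five bodies with generic masses in \cite{AK}. Recent preprints treat all five positive masses, \cite{CT}, \cite{LL}, \cite{Tomar}.

\subsection{Brief history}

The relative equilibria of two bodies on the sphere are classified in \cite{BGMM}. Three bodies on a great circle were studied by Zhu, \cite{Zhu14}, and by Fujiwara and P\'erez-Chavela, \cite{FP1}, \cite{FP2}. Euclidean relative equilibria were continued to small curvature in \cite{BGPR}.

The closest earlier work is that of Zhu, \cite{Zhu21}. Let $m_*$ be the smallest mass. He proved that the northern hemisphere contains exactly $N!/2$ classes of geodesic central configurations with $I=c$ when $c<m_*/2$. For $c<m_*/4$ he showed that their Morse index is $N-2$ and deduced Palmore's bound. He noted that these restrictions might not be sharp. We know of no earlier uniqueness theorem on the sphere, for general $N$, whose range is independent of the masses, and of no finiteness theorem on the whole great circle.

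\subsection{Our goal}

We answer the first question for two natural notions of size, and the second apart from finitely many values of $I$.

Our main result measures a configuration by the length $L$ of the arc it occupies. Moulton's theorem then holds for all $N$ and all masses when $L\le\pi/3$ (Theorem \ref{thm:main}). For every $L\in(\pi/3,\pi/2)$ it fails for suitable masses (Theorem \ref{thm:sharp}).

For the moment of inertia, we extend Zhu's count, index, and lower bound to all $c<m_*$ (Theorems \ref{thm:c} and \ref{thm:index}, Corollary \ref{cor:palmore}). When $N\ge3$, the count also holds at $c=m_*$ and fails immediately beyond it, whatever the masses (Theorem \ref{thm:csharp}).

Finally, for all positive masses, the ordinary geodesic central configurations with a given multiplier, or with a given regular value of $I$, form finitely many classes (Theorem \ref{thm:finite}).

\subsection{Summary and organization}

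Section 2 reduces the problem to $N$ scalar equations. In Section 3 we complexify them and prove finiteness. Sections 4 and 5 give the count and the index on the level sets of $I$. In Section 6 we prove Moulton's theorem on arcs, and in Section 7 we show that $\pi/3$ cannot be increased. Section 8 lists what remains open.

\section{Geodesic central configurations}

In this section we recall the definitions and write the equations in the form used throughout the paper.

\subsection{Definitions}

Let $N\ge2$ and $m_1,\dots,m_N>0$, and put $M=\sum m_j$ and $m_*=\min m_j$. A configuration consists of points $\q_j=(x_j,y_j,z_j,w_j)\in\Sp^3$ with $\q_j\ne\pm\q_k$ for $j\ne k$. With $d_{jk}$ the spherical distance, set
$$U=\sum_{j<k}m_jm_k\cot d_{jk},\qquad I=\sum_j m_j(x_j^2+y_j^2).$$

\begin{definition}[\cite{DSZ}]
A configuration is central, with multiplier $\lambda$, if $\nabla U=\lambda\nabla I$. It is special if $\nabla U=0$ and ordinary otherwise, and it is geodesic if it lies on a great circle. Ordinary central configurations belong to the same class if they differ by an element of $SO(2)\times SO(2)$, acting on the $xy$- and $zw$-planes.
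\end{definition}

Every class of ordinary geodesic central configurations has a representative on the circle $\Sp^1_{xz}=\{y=w=0\}$, \cite{DSZ}. We therefore write $\q_j=(\sin\theta_j,0,\cos\theta_j,0)$, so that $I=\sum m_j\sin^2\theta_j$. Two such configurations are in the same class exactly when they are related by one of the maps $\theta\mapsto\pm\theta$, $\theta\mapsto\pi\pm\theta$.

\subsection{Criterion for central configurations on $\Sp^1_{xz}$}

It is convenient to put $\mu=-\lambda$ and $\epsilon_{jk}=\operatorname{sgn}\sin(\theta_j-\theta_k)$.

\begin{criterion}
A configuration on $\Sp^1_{xz}$ is an ordinary central configuration if and only if, for some $\mu\ne0$,
\begin{equation}\label{cc}
\mu\sin2\theta_j=a_j(\theta):=\sum_{k\ne j}\frac{\epsilon_{jk}m_k}{\sin^2(\theta_j-\theta_k)},\qquad j=1,\dots,N.
\end{equation}
\end{criterion}

\begin{proof}
Both gradients are tangent to the circle, and $\partial U/\partial\theta_j=-m_ja_j$, $\partial I/\partial\theta_j=m_j\sin2\theta_j$. This gives \eqref{cc}, and solutions with $\mu=0$ are special. A special solution with $\mu\neq0$ would have $\sin2\theta_j=0$ for all $j$. That forces $N=2$, in which case $a_1\ne0$, a contradiction.
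\end{proof}

Since $\epsilon_{jk}=-\epsilon_{kj}$, we always have $\sum m_ja_j=0$. The quarter turn $\theta\mapsto\theta+\pi/2$ preserves distances and replaces $(\lambda,I)$ by $(-\lambda,M-I)$. So a count for $\lambda<0$ gives a count for $\lambda>0$.

\subsection{Configurations on an arc}

Suppose that the bodies lie in an open semicircle. Their \emph{length} is that of the shortest arc containing them. Their \emph{ordering} is their order along this arc, up to reversal. There are $N!/2$ orderings, and by relabelling we may restrict to the ordering $1,\dots,N$. Let
$$\cP=\{\theta\in\R^N\mid -\pi/2<\theta_1<\dots<\theta_N<\pi/2\}.$$
A class with this ordering has at most one representative in $\cP$. It has one exactly when it meets the northern semicircle $z>0$.

\begin{lemma}\label{lem:north}
A solution of \eqref{cc} in $\cP$ has $\mu>0$ and $\theta_1<0<\theta_N$. Every class with $\mu>0$, ordering $1,\dots,N$, and length $L<\pi/2$ has a representative in $\cP$.
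\end{lemma}

\begin{proof}
If $\theta_1<\dots<\theta_N<\theta_1+\pi$, then $a_1<0<a_N$, so $\mu\sin2\theta_1<0<\mu\sin2\theta_N$. In $\cP$, a negative $\mu$ would give $\theta_N<0<\theta_1$. This proves the first claim. For the second, reflect so that the $\theta_j$ increase. Then $\sin2\theta_1<0$, so after a shift by a multiple of $\pi$ we have $\theta_1\in(-\pi/2,0)$ and $\theta_N=\theta_1+L<\pi/2$.
\end{proof}

On $\cP$, half the Hessian of $U+\mu I$ is the symmetric matrix $H$ given by
\begin{equation}\label{H}
v^THv=\sum_{j<k}m_jm_k\,\omega(d_{jk})(v_j-v_k)^2+\mu\sum_jm_j\cos2\theta_j\,v_j^2,\qquad \omega(d)=\frac{\cos d}{\sin^3d}.
\end{equation}

\section{The Wintner--Smale problem on a geodesic}

In this section the bodies may lie anywhere on the circle. As in \cite{HM} and \cite{AK}, we follow a hypothetical curve of complex solutions to its singular points and group the bodies into clusters. On a circle, the positivity of the total mass of each cluster turns out to be enough.

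\begin{theorem}\label{thm:finite}
For any positive masses, there are only finitely many classes of ordinary geodesic central configurations in $\Sp^3$ that satisfy any one of the following conditions:
\begin{enumerate}
\item the multiplier has a given value;
\item $I=c$, where $c$ is given and is not of the form $\sum_{j\in E}m_j$ with $E\subset\{1,\dots,N\}$;
\item a given pair of bodies is at a given distance $d\ne\pi/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many sign patterns $(\epsilon_{jk})$, so we fix one. With $u_j=e^{2i\theta_j}$ and $\Lambda=i\mu/8$, system \eqref{cc} becomes
\begin{equation}\label{alg}
\Lambda\,(u_j-u_j^{-1})=\sum_{k\ne j}\epsilon_{jk}m_k\frac{u_ju_k}{(u_j-u_k)^2},\qquad j=1,\dots,N.
\end{equation}
Let $X$ be the algebraic set of solutions $(u,\Lambda)\in(\C^*)^{N+1}$ with distinct $u_j$. Each $u$ comes from at most $2^N$ configurations. If the theorem fails, $X$ therefore contains an irreducible curve on which one of the functions
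$$\Lambda,\qquad I=\tfrac14\sum m_j(2-u_j-u_j^{-1}),\qquad \cos2d_{jk}=\tfrac12(u_j/u_k+u_k/u_j)$$
is constant, with the prescribed value. We regard $u_j$ and $\Lambda$ as meromorphic functions on the compact Riemann surface $Z$ associated with this curve.

Fix $p\in Z$. Say that $j$ and $k$ are in the same cluster if $u_j/u_k$ takes the value $1$ at $p$. This is an equivalence relation. Multiply \eqref{alg} by $m_j$ and sum over a cluster $S$. The internal terms cancel, leaving
\begin{equation}\label{cluster}
\Lambda\sum_{j\in S}m_j(u_j-u_j^{-1})=\sum_{j\in S,\ k\notin S}\epsilon_{jk}m_jm_k\frac{u_j/u_k}{(1-u_j/u_k)^2}.
\end{equation}
The right-hand side is finite at $p$, because the only pole of $t/(1-t)^2$ on the Riemann sphere is $t=1$. For any $r\in S$, the sum on the left equals
$$u_r\,(M_S+o(1))-u_r^{-1}(M_S+o(1))$$
near $p$, where $M_S=\sum_{j\in S}m_j>0$. Two facts follow. If $\Lambda(p)\ne0$, then no $u_r$ has a zero or a pole at $p$. If $\Lambda(p)=\infty$, then $u_r(p)=\pm1$ for every $r$.

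If $\Lambda$ were constant, the first fact would make every $u_r$ holomorphic on $Z$, hence constant, and the curve would be a point. This settles (1) and shows that $\Lambda$ has a pole. At that pole $u\in\{\pm1\}^N$, so $I$ equals a partial sum of the masses and $\cos2d_{jk}=\pm1$. These values are excluded in (2) and (3).
\end{proof}

\begin{remark}
The partial sums in (2) are precisely the critical values of $I$. The exceptions in (2) and (3) cannot simply be dropped: two equal masses $m$ at distance $\pi/2$ give a continuum with $I=m$, \cite{DSZ}.
\end{remark}

\section{Configurations with given moment of inertia}

In this section we find how far Moulton's count extends on the level sets of $I$. As in \cite{DSZ} and \cite{Zhu21}, we show that all critical points on a connected set are minima. The new step is the treatment of a body more than $\pi/4$ from the pole, where $I$ is no longer convex.

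\subsection{The count}

\begin{theorem}\label{thm:c}
Let $0<c<m_*$, or let $c=m_*$ and $N\ge3$. Then the northern semicircle carries exactly $N!/2$ classes of central configurations with $I=c$, one for each ordering. Each has length at most $\pi/2$ and is a nondegenerate minimum of $U$ on this level set in the circle.
\end{theorem}

\begin{proof}
Let $\cP_c=\cP\cap\{I=c\}$ and $s_j=\sin^2\theta_j$. On $\cP_c$ we have $s_j+s_k\le c/m_*\le1$ for $j\ne k$, so $d_{jk}\le\pi/2$. Under our hypotheses this inequality is strict for neighbouring bodies.

The coordinates $X_j=\sin\theta_j$ identify $\cP_c$ with
$$\Big\{X_1<\dots<X_N,\ \sum m_jX_j^2=c\Big\}.$$
Indeed, $|X_j|<1$ is automatic on this set, since $|X_j|=1$ would require $c=m_*$ and $N-1\ge2$ vanishing coordinates. This set is the radial projection of a convex cone, so it is connected. Its boundary consists of collisions, and all terms of $U$ are nonnegative. Hence $U$ is proper and bounded below on $\cP_c$.

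Consider a critical point. By Lemma \ref{lem:north}, $\mu>0$. We claim that $v^THv>0$ for every nonzero $v$ with $\sum m_j\sin2\theta_j\,v_j=0$. The first sum in \eqref{H} is nonnegative and vanishes only for constant $v$. For constant $v\neq0$ the second sum is a positive multiple of $M-2c>0$. So it suffices to prove that
\begin{equation}\label{semi}
\sum m_j\cos2\theta_j\,v_j^2\ge0.
\end{equation}
This is clear unless $s_p>1/2$ for some $p$. In that case put $t=1-s_p\in(0,1/2)$. For $j\ne p$ we have $s_j\le t$, so $\cos2\theta_j>0$. Also $\sum_{j\ne p}m_js_j=c-m_ps_p\le m_pt$. Since $(1-s)/(1-2s)$ increases on $[0,1/2)$,
$$\sum_{j\ne p}m_j\frac{\sin^22\theta_j}{\cos2\theta_j}=\sum_{j\ne p}4m_js_j\frac{1-s_j}{1-2s_j}\le4m_pt\,\frac{1-t}{1-2t}=m_p\frac{\sin^22\theta_p}{|\cos2\theta_p|}.$$
The Cauchy--Schwarz inequality now gives
$$m_p^2\sin^22\theta_p\,v_p^2=\Big(\sum_{j\ne p}m_j\sin2\theta_j\,v_j\Big)^2\le m_p\frac{\sin^22\theta_p}{|\cos2\theta_p|}\sum_{j\ne p}m_j\cos2\theta_j\,v_j^2,$$
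which is \eqref{semi}.

Thus every critical point is a nondegenerate minimum. The basins of these minima under the negative gradient flow are open and disjoint, and by properness they cover $\cP_c$. Since $\cP_c$ is connected, there is exactly one.
\end{proof}

\subsection{Sharpness of the range}

For $N=2$ the count already fails at $c=m_*$, where there is no solution for unequal masses and a continuum for equal masses, \cite{DSZ}. For more bodies it fails just beyond $m_*$.

\begin{theorem}\label{thm:csharp}
Let $N\ge3$ and let the masses be arbitrary. For every $c>m_*$ sufficiently close to $m_*$, the northern semicircle carries at least $N!/2+(N-1)!$ classes of central configurations with $I=c$.
\end{theorem}

\begin{proof}
The $N!/2$ solutions at $c=m_*$ are nondegenerate. They persist for nearby $c$ and stay away from $\theta=\pm\pi/2$.

To find others, let $m_N=m_*$ and label the remaining bodies in any of the $(N-1)!$ possible orders. Substitute
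$$\mu=\delta^{-3},\qquad\theta_j=\delta\xi_j\ \ (j<N),\qquad\theta_N=\pi/2-\delta^3\eta$$
in \eqref{cc}, and multiply the first $N-1$ equations by $\delta^2$. The resulting system is analytic at $\delta=0$, where it reads
$$2\xi_j=\sum_{k<N,\ k\ne j}\frac{\operatorname{sgn}(j-k)\,m_k}{(\xi_j-\xi_k)^2}\quad(j<N),\qquad2\eta=M-m_N.$$
The first group of equations describes the critical points of
$$\sum_{j<k<N}\frac{m_jm_k}{\xi_k-\xi_j}+\sum_{j<N}m_j\xi_j^2$$
on $\xi_1<\dots<\xi_{N-1}$. This function is proper and has positive definite Hessian, so it has a nondegenerate critical point $\xi^0$. Moreover $\xi^0\ne0$, because $N-1\ge2$. The implicit function theorem gives solutions in $\cP$ for small $\delta>0$, with
$$I=m_*+\delta^2\sum_{j<N}m_j(\xi^0_j)^2+O(\delta^3).$$
They attain every value slightly above $m_*$, and $\theta_N\to\pi/2$ as $\delta\to0$. So they differ from the first $N!/2$ solutions, and different orders give different classes.
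\end{proof}

\section{The Morse index}

In this section we let the bodies leave the circle. Let $\cM_c$ be the set of configurations with $I=c$ in the hemisphere $\{w=0,\ z>0\}$. In the plane, collinear central configurations have index $N-2$ by an argument of Conley, see \cite{Pacella}. We use instead an identity over triples of bodies.

\begin{theorem}\label{thm:index}
The configurations of Theorem \ref{thm:c} are nondegenerate critical points of $U$ on $\cM_c/SO(2)$, of index $N-2$.
\end{theorem}

\begin{proof}
Use the coordinates $\q_j=(\cos\eta_j\sin\theta_j,\sin\eta_j,\cos\eta_j\cos\theta_j,0)$. By the symmetry $\eta\mapsto-\eta$, the Hessian splits into a $\theta$-part and an $\eta$-part. The first is positive definite by Theorem \ref{thm:c}. With $\gamma_j=\cos\theta_j$, the second is
$$Q=2\mu\sum_j m_j\gamma_j^2\eta_j^2+\sum_{j<k}\frac{m_jm_k}{\sin^3d_{jk}}\big[2\eta_j\eta_k-(\eta_j^2+\eta_k^2)\cos d_{jk}\big].$$
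Put
$$\eta_j=\gamma_j\xi_j,\qquad t_j=\tan\theta_j,\qquad\nu_j=2\mu m_j\gamma_j^2,\qquad f_{jk}=\frac1{4\mu^2\gamma_j^2\gamma_k^2\sin^2d_{jk}}.$$
Then \eqref{cc} reads $t_j=\sum_{k\ne j}\epsilon_{jk}\nu_kf_{jk}$, so $\sum\nu_jt_j=0$. Using \eqref{cc} and the identity $\gamma_k-\gamma_j\cos d_{jk}=\sin\theta_j\sin(\theta_j-\theta_k)$, we obtain
$$Q=\sum_j\nu_j\xi_j^2-\sum_{j<k}\nu_j\nu_kf_{jk}e_{jk},\qquad e_{jk}=\frac{(\xi_k-\xi_j)^2}{t_k-t_j}.$$
Thus $Q$ is positive on the constant vectors, which are $Q$-orthogonal to the hyperplane $\sum\nu_j\xi_j=0$.

Let $S=\sum\nu_j$. On this hyperplane $S\sum\nu_j\xi_j^2=\sum_{j<k}\nu_j\nu_k(t_k-t_j)e_{jk}$. For $j<k$ the equations give
$$Sf_{jk}-(t_k-t_j)=\sum_{l\ne j,k}\nu_l\,(f_{jk}-\epsilon_{kl}f_{kl}+\epsilon_{jl}f_{jl}).$$
Collecting the terms that belong to each triple, we find
\begin{equation}\label{triple}
-SQ=\sum_{j<k<l}\nu_j\nu_k\nu_l\,(f_{jk}+f_{kl}-f_{jl})(e_{jk}+e_{kl}-e_{jl}).
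\end{equation}
By the Cauchy--Schwarz inequality, the last factor is nonnegative. It vanishes for all triples exactly when $\xi$ is an affine function of $t$.

We claim that $f_{jk}+f_{kl}>f_{jl}$. Let $p=\sin d_{jk}$, $q=\sin d_{kl}$, and $r=\sin d_{jl}$. Then $\gamma_kr=\gamma_jq+\gamma_lp$. Since $d_{jl}\le\pi/2$, we also have $r^2=p^2+q^2+2pq\cos d_{jl}\ge p^2+q^2$. Therefore
$$\gamma_k^2r^2\le\Big(\frac{\gamma_j^2}{q^2}+\frac{\gamma_l^2}{p^2}\Big)(q^4+p^4)<\Big(\frac{\gamma_j^2}{q^2}+\frac{\gamma_l^2}{p^2}\Big)r^4,$$
and division by $4\mu^2\gamma_j^2\gamma_k^2\gamma_l^2r^4$ proves the claim.

So $Q\le0$ on the hyperplane, with equality only on the line spanned by $\xi=t$. This line is the direction of the $SO(2)$-orbit. Hence the quotient has no null direction, and the index is $N-2$.
\end{proof}

The argument of \cite{Palmore}, used in \cite{Zhu21} for $c<m_*/4$, now applies in the whole range.

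\begin{corollary}\label{cor:palmore}
If $0<c<m_*$ and all critical points of $U$ on $\cM_c/SO(2)$ are nondegenerate, then there are at least $(3N-4)(N-1)!/2$ of them.
\end{corollary}

\begin{proof}
All distances on $\cM_c$ are less than $\pi/2$, so $U$ is positive and proper. The coordinates $(x_j,y_j)$ identify $\cM_c$ with a Euclidean inertia ellipsoid minus collisions. The quotient therefore has Poincar\'e polynomial $P(t)=\prod_{k=2}^{N-1}(1+kt)$, see \cite{Moeckel}. We may assume that there are finitely many critical points. The Morse polynomial is then $P+(1+t)R$, where $R$ has nonnegative coefficients. Its coefficient of $t^{N-2}$ is at least $N!/2$, so $R(1)\ge N!/2-(N-1)!$. The number of critical points is $P(1)+2R(1)$, and $P(1)=N!/2$.
\end{proof}

\section{Moulton's theorem on arcs}

The range in Theorem \ref{thm:c} shrinks to nothing as one mass tends to zero. In this section we prescribe the length instead, and obtain a range that depends neither on the masses nor on $N$. The bound $\pi/3$ enters twice: it makes $H$ positive definite, and it makes $\omega$ logarithmically convex.

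\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $0<L_0\le L_1<\pi/2$. The solutions $(\theta,\mu)$ of \eqref{cc} with $\theta\in\cP$ and length in $[L_0,L_1]$ form a compact subset of $\cP\times(0,\infty)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:north} gives $|\theta_j|<L_1$, and we have $\mu\ge a_N\ge m_*$. Summing $m_k$ times the $k$th equation over $k>l$ yields
\begin{equation}\label{cut}
\mu\sum_{k>l}m_k\sin2\theta_k=\sum_{j\le l<k}\frac{m_jm_k}{\sin^2d_{jk}}.
\end{equation}
After a reflection and a relabelling we may assume $\theta_N\ge L_0/2$. Some $l$ then satisfies $\theta_{l+1}>0$ and $\theta_{l+1}-\theta_l\ge L_0/(2N)$. For this $l$, \eqref{cut} gives
$$\mu\, m_*\sin2\theta_N\le M^2/\sin^2(L_0/(2N)).$$
Since $L_0/2\le\theta_N\le L_1$, the multiplier is bounded. Now \eqref{cut}, applied to every $l$, bounds all gaps away from zero.
\end{proof}

\subsection{Positivity of the Hessian}

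\begin{lemma}\label{lem:pos}
At a solution of \eqref{cc} in $\cP$ of length $L\le\pi/3$, the matrix $H$ is positive definite.
\end{lemma}

\begin{proof}
The off-diagonal entries of $H$ are negative. For any vector $\varphi$ with positive entries,
$$v^THv=\sum_j\frac{(H\varphi)_j}{\varphi_j}v_j^2+\sum_{j<k}|H_{jk}|\varphi_j\varphi_k\Big(\frac{v_j}{\varphi_j}-\frac{v_k}{\varphi_k}\Big)^2.$$
So it suffices to find such a $\varphi$ with $(H\varphi)_j\ge0$ for all $j$ and $(H\varphi)_1>0$.

Write $\alpha=\theta_N>0$ and $\beta=-\theta_1>0$. By reflection we may assume $\beta\le\alpha$, so $\beta\le\pi/6$. If $\alpha\le\pi/4$, take $\varphi_j=1$, for which $(H\varphi)_j=\mu m_j\cos2\theta_j$.

Otherwise $\pi/4<\alpha<\pi/3$, and we take $\varphi_j=\varphi(\theta_j)$, where
$$\varphi(\theta)=\tan(\pi-2\alpha)-\tan(\alpha-\theta),\qquad-\beta\le\theta\le\alpha.$$
This function is positive, since $\alpha-\theta\le\pi/3<\pi-2\alpha<\pi/2$. With $X_j=\tan(\alpha-\theta_j)\ge0$, we have
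$$\varphi_j-\varphi_k-\varphi'(\theta_j)\tan(\theta_j-\theta_k)=\frac{X_j(X_k-X_j)^2}{1+X_jX_k}\ge0.$$
Moreover $\omega(d_{jk})\tan(\theta_j-\theta_k)=\epsilon_{jk}/\sin^2d_{jk}$. Hence, by \eqref{cc},
$$(H\varphi)_j\ge m_j\big[\varphi'(\theta_j)a_j+\mu\varphi_j\cos2\theta_j\big]=\mu m_j\,g(\theta_j),$$
where $g=\varphi'\sin2\theta+\varphi\cos2\theta$.

On $[0,\pi/4]$ it is clear that $g\ge0$. On $[\pi/4,\alpha]$ we use $\varphi'\ge1$ and $\varphi\le-\tan2\alpha$ to get
$$g(\theta)\ge\sin2\theta-\tan2\alpha\cos2\theta=\frac{\sin2(\alpha-\theta)}{|\cos2\alpha|}\ge0.$$
Finally, let $\theta=-t$ with $0<t\le\beta$. The hypothesis $L\le\pi/3$ gives $\alpha+3t\le\pi-2\alpha$, so
$$\varphi(-t)\ge\tan(\alpha+3t)-\tan(\alpha+t)=\frac{\sin2t}{\cos(\alpha+3t)\cos(\alpha+t)}.$$
Therefore
$$g(-t)\ge\frac{\sin2t}{\cos(\alpha+t)}\Big[\frac{\cos2t}{\cos(\alpha+3t)}-\frac1{\cos(\alpha+t)}\Big]>0,$$
because $0<\cos(\alpha+3t)<\cos(\alpha+t)\cos2t$. In particular $(H\varphi)_1>0$.
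\end{proof}

\subsection{A lemma on minors}

Positivity of $H$ lets us parametrize the solutions locally by $\mu$. To parametrize them by length we need the signs of some minors of $H^{-1}$. The next definition is modelled on the circular minors of planar electrical networks, \cite{CIM}, but uses only minors of order two.

\begin{definition}
A symmetric positive definite matrix is admissible if its off-diagonal entries $-w_{jk}$ are negative and, for all $a<b<c<d$,
\begin{equation}\label{cross}
w_{ac}w_{bd}\le w_{ab}w_{cd},\qquad w_{ac}w_{bd}\le w_{ad}w_{bc}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:minors}
Let $G$ be the inverse of an admissible $N\times N$ matrix $A$. Then $D_{jk}:=G_{1j}G_{Nk}-G_{1k}G_{Nj}\ge0$ for all $j<k$, and $D_{1N}>0$.
\end{lemma}

\begin{proof}
We first show that the Schur complement obtained by eliminating one index $e$ is admissible. Condition \eqref{cross} is invariant under cyclic permutations of the indices, so we may assume that $e$ is the last one. The complement is positive definite, and its off-diagonal entries are
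$$-w_{ae}w_{be}(p_{ab}+\tau),\qquad\text{where } p_{ab}=\frac{w_{ab}}{w_{ae}w_{be}},\quad\tau=\frac1{A_{ee}}>0.$$
The numbers $p_{ab}$ satisfy \eqref{cross}, and we must show that the numbers $p_{ab}+\tau$ do too. It suffices to prove, for $a<b<c<d<e$, that
$$p_{ac}+p_{bd}\le p_{ab}+p_{cd},\qquad p_{ac}+p_{bd}\le p_{ad}+p_{bc}.$$
Condition \eqref{cross} for $a<b<c<e$ says that $p_{ac}\le\min(p_{ab},p_{bc})$. Likewise $p_{bd}\le\min(p_{bc},p_{cd})$. This gives the first inequality. It also gives $(p_{bc}-p_{ac})(p_{bc}-p_{bd})\ge0$, whence
$$p_{bc}(p_{ac}+p_{bd})\le p_{bc}^2+p_{ac}p_{bd}\le p_{bc}(p_{bc}+p_{ad}),$$
which is the second.

The inverse of a Schur complement is the corresponding principal submatrix of $G$. Eliminating all indices outside $\{1,j,k,N\}$, we may thus assume that no other indices are present. Jacobi's formula for the minors of an inverse now applies. In size four, $D_{23}=(w_{12}w_{34}-w_{13}w_{24})/\det A\ge0$. In size three, $D_{12}=w_{23}/\det A$ and $D_{23}=w_{12}/\det A$. In size two, $D_{12}=1/\det A>0$.
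\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let the masses be arbitrary, fix an ordering, and let $0<L<\pi/2$. There is at least one class of geodesic central configurations in $\Sp^3$ with this ordering, length $L$, and $\lambda<0$. If $L\le\pi/3$, there is exactly one, so the total number of classes of length $L$ with $\lambda<0$ is $N!/2$. In this range $|\lambda|$ is a strictly decreasing function of $L$ for each ordering.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:north}, we must count the preimages of $(0,\dots,0,L)$ under the map $\Phi\colon\cP\times(0,\infty)\to\R^{N+1}$,
$$\Phi(\theta,\mu)=\big(m_1(\mu\sin2\theta_1-a_1),\dots,m_N(\mu\sin2\theta_N-a_N),\ \theta_N-\theta_1\big).$$

Consider a solution with $L\le\pi/3$. On $(0,\pi/3]$ the function $\omega$ is positive and decreasing, and
$$(\log\omega)''=\frac3{\sin^2d}-\frac1{\cos^2d}\ge0.$$
Hence the numbers $w_{jk}=m_jm_k\omega(d_{jk})$ satisfy \eqref{cross}. The first inequality follows from monotonicity. The second follows from logarithmic convexity, since $d_{ac}+d_{bd}=d_{ad}+d_{bc}$ and both $d_{ac}$ and $d_{bd}$ lie between $d_{bc}$ and $d_{ad}$. By Lemma \ref{lem:pos}, $H$ is admissible.

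Let $G=H^{-1}$, $\sigma_j=m_j\sin2\theta_j$, and $\chi_j=m_j\cos2\theta_j$. From \eqref{H} we have $H(1,\dots,1)^T=\mu\chi$, so every entry of $G\chi$ equals $1/\mu$. Lemma \ref{lem:minors} then gives
\begin{equation}\label{mono}
\begin{split}
(G\sigma)_N-(G\sigma)_1&=\mu\big[(G\chi)_1(G\sigma)_N-(G\chi)_N(G\sigma)_1\big]\\
&=\mu\sum_{j<k}D_{jk}\,m_jm_k\sin2(\theta_k-\theta_j)>0.
\end{split}
\end{equation}
The derivative of $\Phi$ is
$$(v,\dot\mu)\mapsto(2Hv+\dot\mu\,\sigma,\ v_N-v_1).$$
If its first component vanishes, then $v=-\frac12\dot\mu\,G\sigma$. By \eqref{mono}, $v_N-v_1$ is then a negative multiple of $\dot\mu$. So the derivative is invertible, and $d\mu/dL<0$ along the solutions.

Together with Lemma \ref{lem:compact}, this shows that the length is a proper local homeomorphism from the set of solutions with $L\le\pi/3$ to $(0,\pi/3]$. That set is therefore a union of finitely many disjoint curves, each parametrized by $L\in(0,\pi/3]$. Along each curve $0<I\le M\sin^2L$, so $I$ takes all sufficiently small positive values. By the uniqueness in Theorem \ref{thm:c}, there is at most one curve. There is at least one, because for small $c$ the solution given by that theorem has length at most $\pi/3$.

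In particular, the Brouwer degree of $\Phi$ at $(0,\dots,0,\pi/3)$ is $\pm1$. By Lemma \ref{lem:compact}, the degree at $(0,\dots,0,L)$ is constant for $L\in(0,\pi/2)$. So a solution exists for every such $L$.
\end{proof}

\section{Optimality of the constant $\pi/3$}

In this section we show that uniqueness fails beyond $\pi/3$. We place a heavy body near the pole and a light one at distance $L$ from it. Between them we put a chain of $n$ very small masses, followed by one further body. The chain has negligible total mass, yet it pulls on that body with an acceleration of fixed size. This is possible because the Newtonian energy of $n$ points on an interval is at least of order $n^2\log n$, a known feature of Riesz energies on curves, \cite{MMRS}.

\subsection{The tension of a chain}

\begin{lemma}\label{lem:chain}
Let $b,\ell_1,K>0$ and $n\ge4$. Put
$$\kappa=32(b+1),\qquad C=3b+\frac{32+16\kappa}{\ell_1^2},\qquad\delta=\frac\kappa{\log n},$$
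and assume $K\delta\le1$. Place the masses
\begin{equation}\label{masses}
m_0=1,\qquad m_1=\dots=m_n=\delta/n,\qquad m_{n+1}=K\delta
\end{equation}
at angles $0=\xi_0<\dots<\xi_{n+1}=\ell$, where $\ell_1\le\ell<\pi/2$. If $|a_j(\xi)|\le b$ for $1\le j\le n$, then
$$T:=\sum_{j=1}^n\frac{m_jm_{n+1}}{\sin^2(\ell-\xi_j)}\quad\text{satisfies}\quad\delta\le T\le C\delta.$$
\end{lemma}

\begin{proof}
Let $\sum'$ denote a sum over pairs $j<k$ that omits the pair $(0,n+1)$. For $0\le l\le n$ put
$$g_l=\xi_{l+1}-\xi_l,\qquad T_l=\sideset{}{'}\sum_{j\le l<k}\frac{m_jm_k}{\sin^2(\xi_k-\xi_j)}.$$
Then $T_n=T$ and $T_{l-1}-T_l=m_la_l$. Hence $|T_l-T|\le b\delta$ for all $l$.

For the lower bound, note that $\sum_{j=1}^{n-r}(\xi_{j+r}-\xi_j)\le r\ell$. By the Cauchy--Schwarz inequality,
$$\sum_{1\le j<k\le n}\frac1{\xi_k-\xi_j}\ge\sum_{1\le r\le n/2}\frac{(n-r)^2}{r\ell}\ge\frac{n^2}{4\ell}\log\frac n2\ge\frac{n^2\log n}{8\ell}.$$
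Since $x/\sin^2x\ge1/x$, it follows that
$$(T+b\delta)\ell\ge\sum_lT_lg_l=\sideset{}{'}\sum\frac{m_jm_k(\xi_k-\xi_j)}{\sin^2(\xi_k-\xi_j)}\ge\frac{\kappa\delta}{8\ell}.$$
As $\ell<2$, this gives $T\ge\delta$.

For the upper bound, consider $\Psi=\sum'm_jm_k\cot(\xi_k-\xi_j)$. On configurations of length less than $\pi/2$ it is a positive convex function of the gaps, and $\partial\Psi/\partial g_l=-T_l$. Compare $\xi$ with the configuration
$$\xi_0^*=0,\qquad\xi_j^*=\frac\ell8+\frac{j\ell}{4n}\quad(1\le j\le n),\qquad\xi^*_{n+1}=\frac\ell2,$$
whose gaps we denote by $g_l^*$. Convexity gives
$$\Psi(\xi^*)\ge\sum_lT_l(g_l-g_l^*)\ge(T-b\delta)\ell-(T+b\delta)\frac\ell2=(T-3b\delta)\frac\ell2.$$
On the other hand, $\cot x\le1/x$ gives
$$\Psi(\xi^*)\le\frac{8\delta}\ell+\frac{8K\delta^2}\ell+\frac{4\delta^2(1+\log n)}\ell\le\frac{(16+8\kappa)\delta}\ell.$$
These two inequalities yield $T\le C\delta$.
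\end{proof}

\subsection{Two configurations with the same ordering and length}

\begin{theorem}\label{thm:sharp}
For every $L\in(\pi/3,\pi/2)$ there are positive masses that form two inequivalent geodesic central configurations with $\lambda<0$, the same ordering, and length $L$. For these masses, the number of classes of length $L$ with $\lambda<0$ exceeds $N!/2$.
\end{theorem}

\begin{proof}
We first choose the constants. Let
$$\mu_0=\frac1{\sin^2L\sin2L},\qquad f(x)=\mu_0\sin2x-\frac1{\sin^2x}.$$
The function $\sin^2x\sin2x$ is strictly decreasing on $[\pi/3,\pi/2]$, so $f(\pi/3)>0=f(L)$. Choose $\ell_1\in(0,\pi/3)$ with $f(\ell_1)<0$, and put $\ell_2=\pi/3$. Take $\kappa$ and $C$ from Lemma \ref{lem:chain} with $b=3\mu_0$; they do not depend on $K$. Next choose $K$, and then $\ell_3\in(\ell_2,L)$, so that
\begin{equation}\label{choice}
C/K<f(\ell_2),\qquad f(\ell_3)<1/K.
\end{equation}
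We use the masses \eqref{masses} and one more, $m_{n+2}=\delta$. From now on $U$ and $a_j$ refer to all $n+3$ bodies. As $n\to\infty$, the total mass $(K+2)\delta$ of the bodies $1,\dots,n+2$ tends to zero. All limits below are uniform in the remaining variables, and $n$ is taken large.

Next we set up a fixed point problem. Let $\Sigma=\{y\in\R^n\mid0\le y_1\le\dots\le y_n\le1\}$. For $(\ell,y)\in[\ell_1,\ell_3]\times\Sigma$, put
$$\xi_0=0,\qquad\xi_j=\ell y_j\ \ (1\le j\le n),\qquad\xi_{n+1}=\ell,\qquad\xi_{n+2}=L,$$
and define
$$\psi=-\tfrac12\arg\sum_jm_je^{2i\xi_j},\qquad\mu=\frac{a_{n+2}(\xi)}{\sin2(L+\psi)}.$$
These are continuous functions of $(\ell,y)$, since the last body stays at distance at least $L-\ell_3$ from the others. We have $\psi\to0$, $\mu\to\mu_0$, and
\begin{equation}\label{torque}
\sum_jm_j\sin2(\xi_j+\psi)=0.
\end{equation}

Among the configurations $\zeta$ with $0=\zeta_0<\zeta_1<\dots<\zeta_{n+1}=\ell$ and $\zeta_{n+2}=L$, minimize
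$$U(\zeta)+\mu\sum_{j=1}^nm_j\sin2(\xi_j+\psi)\,\zeta_j.$$
Since $L<\pi/2$, this function of $\zeta_1,\dots,\zeta_n$ has positive definite Hessian, and it tends to $+\infty$ at collisions. So the minimizer $\zeta$ is unique, depends continuously on $(\ell,y)$, and satisfies
\begin{equation}\label{frozen}
a_j(\zeta)=\mu\sin2(\xi_j+\psi),\qquad1\le j\le n.
\end{equation}
For large $n$ the right-hand side is at most $2\mu_0$ in absolute value, and the last body contributes at most $\delta/\sin^2(L-\ell_3)\le\mu_0$ to $|a_j|$. Thus Lemma \ref{lem:chain} applies to $\zeta_0,\dots,\zeta_{n+1}$. The residual in the equation of body $n+1$ is
$$R(\ell,y):=\mu\sin2(\ell+\psi)-a_{n+1}(\zeta)=f(\ell)-\frac T{K\delta}+o(1),\qquad\frac1K\le\frac T{K\delta}\le\frac CK.$$
By \eqref{choice} and $f(\ell_1)<0$, for large $n$ and all $y\in\Sigma$ we get
\begin{equation}\label{signs}
R(\ell_1,y)<0,\qquad R(\ell_2,y)>0,\qquad R(\ell_3,y)<0.
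\end{equation}

Let $J_-=[\ell_1,\ell_2]$ and $J_+=[\ell_2,\ell_3]$, and let $\Pi_\pm\colon\R\to J_\pm$ be the nearest-point projections. By Brouwer's theorem, each of the two maps
$$J_\pm\times\Sigma\to J_\pm\times\Sigma,\qquad(\ell,y)\mapsto\big(\Pi_\pm(\ell\pm R),\ \zeta_1/\ell,\dots,\zeta_n/\ell\big)$$
has a fixed point. There $\zeta=\xi$, so no bodies collide. By \eqref{signs}, $\ell$ is interior to $J_\pm$, and hence $R=0$.

At such a fixed point, set $\theta_j=\xi_j+\psi$. Then \eqref{cc} holds for $1\le j\le n$ by \eqref{frozen}, for $j=n+1$ because $R=0$, and for $j=n+2$ by the definition of $\mu$. The equation for $j=0$ follows from \eqref{torque} and $\sum m_ja_j=0$.

We have found two central configurations with $\mu>0$, the same masses, the same ordering, and length $L$. The distance between the bodies $0$ and $n+1$ is less than $\pi/3$ in one and greater than $\pi/3$ in the other, so they are inequivalent. By Theorem \ref{thm:main}, every other ordering contributes at least one more class.
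\end{proof}

\section{Conclusions}

Moulton's theorem has a spherical counterpart under either measure of size, and the two thresholds are exact: $\pi/3$ for the length, and the smallest mass for the moment of inertia in the northern hemisphere. Beyond these thresholds the count can change, but for a given multiplier or a given regular value of $I$ it stays finite on the whole circle.

The Wintner--Smale problem of \cite{DSZ} is not settled in full. On a geodesic, Theorem \ref{thm:finite} leaves out the special central configurations and the finitely many critical values of $I$. We do not know whether a continuum can occur at such a value when $N\ge3$. For configurations that are not geodesic, the right-hand side of the analogue of \eqref{cluster} need not be finite, and our argument does not apply. It would also be interesting to find the least number of bodies for which uniqueness fails at some length below $\pi/2$, since the construction of Section 7 uses very many.

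\begin{thebibliography}{99}

\bibitem{AK} A.~Albouy and V.~Kaloshin, Finiteness of central configurations of five bodies in the plane, {\it Ann.\ of Math.} {\bf 176} (2012), 535--588.

\bibitem{BGPR} A.~Bengochea, C.~Garc\'ia-Azpeitia, E.~P\'erez-Chavela, and P.~Rold\'an, Continuation of relative equilibria in the $n$-body problem to spaces of constant curvature, {\it J.\ Differential Equations} {\bf 307} (2022), 137--159.

\bibitem{BGMM} A.V.~Borisov, L.C.~Garc\'ia-Naranjo, I.S.~Mamaev, and J.~Montaldi, Reduction and relative equilibria for the two-body problem on spaces of constant curvature, {\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 130} (2018), 43.

\bibitem{CT} Z.~Chen and Z.~Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

\bibitem{CIM} E.B.~Curtis, D.~Ingerman, and J.A.~Morrow, Circular planar graphs and resistor networks, {\it Linear Algebra Appl.} {\bf 283} (1998), 115--150.

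\bibitem{DSZ} F.~Diacu, C.~Stoica, and S.~Zhu, Central configurations of the curved $N$-body problem, {\it J.\ Nonlinear Sci.} {\bf 28} (2018), 1999--2046; arXiv:1603.03342.

\bibitem{FP1} T.~Fujiwara and E.~P\'erez-Chavela, Three-body relative equilibria on $\mathbb S^2$, {\it Regul.\ Chaotic Dyn.} {\bf 28} (2023), 690--706.

\bibitem{FP2} T.~Fujiwara and E.~P\'erez-Chavela, Continuations and bifurcations of relative equilibria for the positively curved three-body problem, {\it Regul.\ Chaotic Dyn.} {\bf 29} (2024), 803--824.

\bibitem{HM} M.~Hampton and R.~Moeckel, Finiteness of relative equilibria of the four-body problem, {\it Invent.\ Math.} {\bf 163} (2006), 289--312.

\bibitem{LL} K.~Liu and Y.~Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

\bibitem{MMRS} A.~Mart\'inez-Finkelshtein, V.~Maymeskul, E.A.~Rakhmanov, and E.B.~Saff, Asymptotics for minimal discrete Riesz energy on curves in $\mathbb R^d$, {\it Canad.\ J.\ Math.} {\bf 56} (2004), 529--552.

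\bibitem{Moeckel} R.~Moeckel, Central configurations, in {\it Central Configurations, Periodic Orbits, and Hamiltonian Systems}, Birkh\"auser, Basel, 2015.

\bibitem{Moulton} F.R.~Moulton, The straight line solutions of the problem of $n$ bodies, {\it Ann.\ of Math.} {\bf 12} (1910), 1--17.

\bibitem{Pacella} F.~Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, {\it Arch.\ Rational Mech.\ Anal.} {\bf 97} (1987), 59--74.

\bibitem{Palmore} J.I.~Palmore, Classifying relative equilibria.\ I, {\it Bull.\ Amer.\ Math.\ Soc.} {\bf 79} (1973), 904--908.

\bibitem{Smale} S.~Smale, Mathematical problems for the next century, {\it Math.\ Intelligencer} {\bf 20}, 2 (1998), 7--15.

\bibitem{Tomar} T.S.~Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

\bibitem{Zhu14} S.~Zhu, Eulerian relative equilibria of the curved 3-body problems in $\mathbf S^2$, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 142} (2014), 2837--2848.

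\bibitem{Zhu21} S.~Zhu, Compactness and index of ordinary central configurations for the curved $N$-body problem, {\it Regul.\ Chaotic Dyn.} {\bf 26} (2021), 236--253; arXiv:2003.06850.

\end{thebibliography}
\end{document}
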